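\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ds}[1]{|\nabla|^{#1}}
\newcommand{\aleq}{\lesssim}
\newcommand{\ageq}{\gtrsim}
\newcommand{\aeq}{\approx}
\newcommand{\pleq}{\preccurlyeq}

\title[Cubic fractional Schr\"odinger equations and $s$-Schr\"odinger maps]{Sharp well-posedness for a cubic fractional Schr\"odinger equation with derivatives, and global $s$-Schr\"odinger maps in dimensions $n\geq 2$}
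\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $s\in(\frac12,1)$. We show that
\[
(\i\partial_t+(-\Delta)^s)u=(\Ds{1-2s}|u|^2)\,\Ds{2s-1}u
\]
is locally well-posed for data of any size in $\dot H^{\frac{n-2s}{2}}(\R^n)$ if $n\geq3$, and that small solutions are global and scatter. For $n\le 2$ the flow is not uniformly continuous in this space, and for $n=2$ the exact threshold for a Lipschitz flow is $H^{s^2-\frac32s+1}$. The same method gives global regularity for the $s$-Schr\"odinger map equation $\partial_t\psi=\psi\wedge(-\Delta)^s\psi$ with data small in $\dot H^{\frac n2}$, for all $n\geq2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $s\in(\frac12,1)$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:pde}
(\i\partial_t+(-\Delta)^s)u=(\Ds{1-2s}|u|^2)\,\Ds{2s-1}u,\qquad u(0)=u_0,
\end{equation}
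for $u:\R^n\times\R\to\C$. Dughayshim, Reyes Farina and Schikorra \cite{DRS} solved it on $(-1,1)$, with Lipschitz dependence on $u_0$, when $n\geq4$ and $u_0$ is small in the scale-invariant Sobolev space. We remove the smallness assumption and find all dimensions in which such a theory holds. The answer involves two exponents,
\[
\sigma_c:=\frac{n-2s}{2},\qquad \sigma_*:=\sigma_c+\frac{s(2s+1-n)}{2}.
\]
The first comes from scaling. The second is larger exactly when $n\le2$.

Our main result is as follows. The space $X(I)\subset C(I;\HH)$ is defined in Section~\ref{s:prelims}.

\begin{theorem}\label{th:main}
Let $s\in(\frac12,1)$. Let either $n\geq3$ and $\HH=\dot H^{\sigma_c}(\R^n)$, or $n=2$ and $\HH=H^\sigma(\R^2)$ with $\sigma\geq\sigma_*=s^2-\frac32s+1$.
\begin{enumerate}
\item[(a)] Every element of $\HH$ has a neighborhood $\mathcal U$, and a time $T>0$, such that \eqref{eq:pde} has a unique solution $u\in X([-T,T])$ for each $u_0\in\mathcal U$. The map $u_0\mapsto u$ is Lipschitz on $\mathcal U$.
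\item[(b)] If $n\geq3$, there is $\varepsilon=\varepsilon(n,s)>0$ such that the solutions with $\|u_0\|_{\HH}\le\varepsilon$ are global. Any two of them satisfy
\[
\sup_{t\in\R}\|u(t)-v(t)\|_{\HH}\le C(n,s)\|u_0-v_0\|_{\HH},
\]
and $e^{-\i t(-\Delta)^s}u(t)$ converges in $\HH$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

Neither the condition $n\geq3$ for the critical space nor the exponent $\sigma_*$ in the plane can be improved.

\begin{theorem}\label{th:ill}
Let $s\in(\frac12,1)$, $n\in\{1,2\}$ and $\sigma<\sigma_*$, for instance $\sigma=\sigma_c$. Let $\|\cdot\|$ be the norm of $H^\sigma$ or of $\dot H^\sigma$. For every $\delta>0$ there are times $t_j\to0$ and solutions $u_j,v_j\in C([0,t_j];H^2)$ of \eqref{eq:pde} with Schwartz data such that
\[
\|u_j(0)\|,\|v_j(0)\|\le\delta,\qquad \|u_j(0)-v_j(0)\|\to0,\qquad \inf_j\|u_j(t_j)-v_j(t_j)\|>0 .
\]
\end{theorem}

Equation \eqref{eq:pde} was proposed in \cite{DRS} as a model for the $s$-Schr\"odinger map equation
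\begin{equation}\label{eq:map}
\partial_t\psi=\psi\wedge(-\Delta)^s\psi,\qquad\psi:\R^n\times\R\to\S^2 .
\end{equation}
The obstruction in Theorem~\ref{th:ill} comes from the Riesz potential, which is absent from \eqref{eq:map}. For the geometric equation our method therefore reaches the critical space in the plane as well.

\begin{theorem}\label{th:map}
Let $s\in(\frac12,1)$, $n\geq2$, $\sigma_1\geq\frac n2$ and $Q\in\S^2$. There are $\varepsilon,C>0$, depending only on $n,s,\sigma_1$, with the following property. If $\psi_0:\R^n\to\S^2$ satisfies $\psi_0-Q\in L^2$ and $\|\psi_0\|_{\dot H^{n/2}}\le\varepsilon$, then \eqref{eq:map} has a global distributional solution with $\psi(0)=\psi_0$ and
\begin{equation}\label{eq:mapest}
\sup_{t\in\R}\|\psi(t)\|_{\dot B^\sigma_{2,q}}\le C\|\psi_0\|_{\dot B^\sigma_{2,q}}\qquad\text{for }\sigma\in[\tfrac n2,\sigma_1],\ q\in\{1,2\}.
\end{equation}
If $\psi_0-Q\in H^\infty$, then $\psi-Q\in C^\infty(\R;H^\infty)$, and $\psi$ is unique in this class.
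\end{theorem}

Here $\dot B^\sigma_{2,2}=\dot H^\sigma$ and $H^\infty=\bigcap_kH^k$. We do not claim uniqueness for rough data in Theorem~\ref{th:map}. Theorem~\ref{th:ill} concerns the flow map and does not exclude the existence of solutions below $\sigma_*$.

For $s=1$, global regularity for \eqref{eq:map} with small $\dot H^{n/2}$ data is due to Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. For the half-wave case $s=\frac12$ see \cite{KS,LS}. For $s\in(\frac12,1)$, Dughayshim \cite{Du} proved local well-posedness for small data in $B^{(n+1)/2}_{2,1}$, $n\geq3$. The strongest earlier result we know of is by Dughayshim and Schikorra \cite{DS}. It gives global solutions and \eqref{eq:mapest} with $q=1$, for $n\geq5$ and regular data that are small in $\dot B^{n/2}_{2,1}$. Theorem~\ref{th:map} adds the dimensions $2,3,4$ and weakens the smallness condition in every dimension.

The papers \cite{DRS,Du,DS} use maximal function estimates in the spirit of \cite{IK}, which require $n\geq3$. Small data for \eqref{eq:pde} in $n=3$ appear to be within reach of that approach too. To treat large data and the plane we proceed differently. We measure a function $v$ by the $L^1$ norm of the product of $v$ with $(\i\partial_t+(-\Delta)^s)v$. This is exactly the error term in an interaction Morawetz identity, so the bilinear estimates of free waves carry over without loss.

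Several ingredients are borrowed. Bilinear estimates from Morawetz identities go back to \cite{CKSTT,PV}. We use them in the density-flux form of Ifrim and Tataru \cite{IT}, and they were applied to Schr\"odinger maps and the Ishimori system in \cite{Sm,Do,ZZ}. For $s=1$, Bejenaru \cite{Be} recently built a different space with lossless bilinear estimates whose dual can serve for the forcing. Moving the large part of the data into the linear operator is a known device, cf.\ \cite{BT}. Theorem~\ref{th:ill} uses the small dispersion method of \cite{CCT}; see \cite{CHKL} for a related threshold. The frame in Section~\ref{s:maps} is a variant of the gauges of Tao \cite{Tao01,Tao04} and Tataru \cite{Tat}.

{\bf Outline.} Section~\ref{s:prelims} defines the resolution spaces, and Section~\ref{s:bilinear} proves smoothing and bilinear estimates in them. The linear and trilinear estimates follow in Sections~\ref{s:linear} and~\ref{s:trilinear}. Theorems~\ref{th:main}, \ref{th:ill} and~\ref{th:map} are proved in Sections~\ref{s:existence}, \ref{s:ill} and~\ref{s:maps}. Appendix~\ref{s:energy} contains the short-time theory for smooth maps.

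\section{Notation, resolution spaces and preliminaries}\label{s:prelims}
We set
\[
\alpha=2s,\qquad\beta=2s-1\in(0,1),\qquad\Lambda=(-\Delta)^s,\qquad L=\i\partial_t+\Lambda,\qquad f^h(x)=f(x+h).
\]
Outside Section~\ref{s:ill} we assume $n\geq2$. Space-time norms are taken over $\R^n\times I$, where $I\ni0$ is a compact interval. Implicit constants do not depend on $I$. Fourier transforms and convolutions act in space only.

\subsection*{Frequency projections}
Fix a smooth radial $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\geq2$. Let $P_{\le r}$ have the symbol $\chi(\xi/r)$. The letters $N,\lambda,\mu,\nu,\kappa$ denote elements of $2^\Z$, and $f_N=P_Nf=P_{\le N}f-P_{\le N/2}f$.

In the proof of Theorem~\ref{th:main} we put $\sigma=\sigma_c$ if $n\geq3$. If $n=2$ we use in that proof, and only there, the \emph{inhomogeneous convention}: $|I|\le1$, the frequencies $N,\lambda$ are at least $1$, and at frequency $1$ all annuli are replaced by balls, so that $P_1$ becomes $P_{\le1}$. The decomposition indexed by $\mu$ is always homogeneous.

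\subsection{Resolution spaces}
Let $Z_N$ consist of the $v\in C(I;L^2)$ with $Lv\in L^1_tL^2_x$ and Fourier support in $\{N/8\le|\xi|\le8N\}$. Put
\[
\|v\|_{S_N}=N^{-\frac{2-\alpha}4}\|v\|_{L^4_tL_x^{2n/(n-1)}},\qquad\|G\|_{S_N'}=N^{\frac{2-\alpha}4}\|G\|_{L^{4/3}_tL_x^{2n/(n+1)}} .
\]
The Hessian of $|\xi|^\alpha$ is nondegenerate. By stationary phase, the kernel of $e^{\i t\Lambda}$ at frequency $N$ is thus $O((N^{\alpha-2}|t|)^{-n/2})$, and the Strichartz estimates \cite{KT} give
\begin{equation}\label{eq:strichartz}
\|v\|_{L^\infty_tL^2_x}+\|v\|_{S_N}\aleq\|v(t_0)\|_{L^2}+\|Lv\|_{S'_N},\qquad v\in Z_N,\ t_0\in I.
\end{equation}
For the ball in the inhomogeneous convention this follows from Bernstein's inequality. We define
\begin{align*}
[v]_N&:=\|v\|_{L^\infty_tL^2_x}+\|v\|_{S_N}+\sup_{h\in\R^n}\|v^h\,Lv\|_{L^1_{x,t}}^{1/2},\\
\|F\|_{Y_N}&:=\sup\big\{\|Fv\|_{L^1_{x,t}}:\ v\in Z_N,\ [v]_N\le1\big\}.
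\end{align*}
The quantity $[\,\cdot\,]_N$ is finite on $Z_N$, homogeneous and translation invariant. We never need a triangle inequality for it. The norm of $Y_N$ is translation invariant and monotone in $|F|$. By Minkowski's and H\"older's inequalities,
\[
[k*v]_N\le\|k\|_{L^1}[v]_N,\qquad\|k*F\|_{Y_N}\le\|k\|_{L^1}\|F\|_{Y_N},\qquad\|F\|_{Y_N}\le\|F\|_{L^1_tL^2_x}.
\]
Extending test functions by free waves and using \eqref{eq:strichartz}, we also get
\begin{equation}\label{eq:restrict}
\|F\|_{Y_N(J)}\aleq\|F\|_{Y_N(I)}\qquad\text{for }J\subset I.
\end{equation}

Let $\|f\|_{\HH'}=\|\langle\nabla\rangle^{-\sigma-2}f\|_\HH$. The spaces $Y\subset L^1(I;\HH')$ and $X\subset C(I;\HH')$ are given by the norms
\[
\|F\|_Y:=\Big(\sum_NN^{2\sigma}\|F_N\|_{Y_N}^2\Big)^{\frac12}+\frac{\|F\|_{L^1_t\HH'}}{1+|I|},\qquad\|u\|_X:=\|u(0)\|_\HH+\|Lu\|_Y .
\]
Each $F\mapsto\|F_N\|_{Y_N}$ is continuous on $L^1_t\HH'$, so $Y$ is complete by Fatou's lemma. Duhamel's formula identifies $X$ with $\HH\times Y$. Note that $\|F\|_Y\aleq\|F\|_{L^1_t\HH}$.

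\subsection{Mass flux through hyperplanes}
Let $\bc=\bc(n,s)>0$ be small. Take a finite smooth partition of unity on $\{\frac18\le|\xi|\le8\}$ subordinate to balls of radius $\bc$, and dilate it by $N$. This gives multipliers $\Gamma_j$ with $\sum_j\Gamma_j=1$ on $Z_N$, whose symbols are supported in balls $B(\xi_j,\bc N)$ with $|\xi_j|\aeq N$. Set $e_j=\xi_j/|\xi_j|$. For fixed $j$ we write
\[
\rho_g(z,t)=\int_{\{x\cdot e_j=z\}}|g(x,t)|^2,\qquad z\in\R.
\]

\begin{lemma}\label{la:flux}
Let $g\in C(I;L^2)$ with $Lg\in L^1_tL^2_x$ have Fourier support in $B(\xi_j,\bc N)$ or in $B(0,8\bc N)$. Put $b=\alpha|\xi_j|^\beta$ in the first case and $b=0$ in the second. Then
\[
\partial_t\rho_g=\partial_zJ_g+2\Im\int_{\{x\cdot e_j=z\}}\bar g\,Lg,\qquad|J_g-b\rho_g|\le m*\rho_g,
\]
where $m$ is a positive measure on $\R$ of mass at most $C\bc^\beta N^\beta$, and $C$ does not depend on $\bc$.
\end{lemma}
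\begin{proof}
On the ball we have $e_j\cdot\nabla|\xi|^\alpha=b+\int k(y)e^{\i y\cdot\xi}dy$ with $\|k\|_{L^1}\le C\bc^\beta N^\beta$. To see this, multiply $e_j\cdot\nabla|\xi|^\alpha-b$ by a cutoff adapted to the ball and rescale. In the second case also decompose dyadically near the origin and use $\beta>0$.

Now $\partial_t|g|^2=\i(\bar g\Lambda g-g\overline{\Lambda g})+2\Im(\bar gLg)$. As a bilinear form in $\hat g(\xi)\overline{\hat g(\eta)}$, the first term has the symbol
\[
\i(|\xi|^\alpha-|\eta|^\alpha)=\i(\xi-\eta)\cdot\int_0^1(\nabla|\cdot|^\alpha)(\theta\xi+(1-\theta)\eta)\,d\theta .
\]
It is therefore the divergence of a vector field. Since the ball is convex, the $e_j$-component of this field is
\[
b|g|^2+\int_0^1\!\!\int k(y)\,g^{\theta y}\,\overline{g^{(\theta-1)y}}\,dy\,d\theta.
\]
Integrate over the hyperplane and use $2|g^h||g^{h'}|\le|g^h|^2+|g^{h'}|^2$.
\end{proof}

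We fix $\bc$ so small that the mass of $m$ is at most $\frac14\alpha|\xi_j|^\beta$.

\section{Smoothing and bilinear estimates}\label{s:bilinear}

\begin{lemma}[Smoothing estimate]\label{la:smooth}
Let $v\in Z_N$ and $g=\Gamma_jv$. Then
\[
N^\beta\sup_z\int_I\rho_g(z,t)\,dt\aleq\|g(0)\|_{L^2}^2+\sup_{z\geq-\infty}\int_I\Big|\Im\int_{\{x\cdot e_j>z\}}\bar g\,Lg\,dx\Big|\,dt\aleq[v]_N^2 .
\]
\end{lemma}
\begin{proof}
Call the middle expression $E$. Taking $z=-\infty$ gives $\|g\|^2_{L^\infty_tL^2_x}\aleq E$. Integrating Lemma~\ref{la:flux} over $(z,\infty)\times I$ then gives $|\int_IJ_g(z,t)dt|\aleq E$. The number $A=\sup_z\int_I\rho_g\,dt$ is finite by Bernstein's inequality, and we obtain $bA\le\frac14bA+CE$.
\end{proof}

Let $k_\mu(x)=\mu^n(1+\mu|x|)^{-n-1}$ and
\[
W(\mu,\lambda)=\begin{cases}\lambda^{n-1}&\text{if }\mu\geq\lambda,\\ \mu^{n-1}+\min\{\mu^{n-2}\lambda,\ |I|\mu^n\lambda^\beta\}&\text{if }\mu<\lambda.\end{cases}
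\]
Observe that $\min\{\mu,\lambda\}^{n-1}\le W(\mu,\lambda)\le2\lambda^{n-1}$.

\begin{proposition}[Bilinear estimates]
For all $\lambda,N,\mu$ and all $u\in Z_\lambda$, $v\in Z_N$,
\begin{align}
\|uv\|_{L^2_{x,t}}^2&\aleq\lambda^{n-1}N^{-\beta}[u]_\lambda^2[v]_N^2,\label{eq:bil1}\\
\iint(k_\mu*|u|^2)\,|v|^2\,dx\,dt&\aleq W(\mu,\lambda)N^{-\beta}[u]_\lambda^2[v]_N^2.\label{eq:bil2}
\end{align}
\end{proposition}
\begin{proof}
Normalize $[u]_\lambda=[v]_N=1$. For $\mu\geq\lambda$, \eqref{eq:bil2} follows from \eqref{eq:bil1} by translation invariance. So we may assume $\mu<\lambda$.

\underline{Assume $\lambda\le\bc N$.} It suffices to treat $g=\Gamma_jv$ in place of $v$. Set
\[
A=\sup_{a\in\R}\int_I\!\int_\R\rho_u(z)\rho_g(z+a)\,dz\,dt,\qquad M_a(t)=\iint_{z'>z+a}\rho_u(z)\rho_g(z')\,dz\,dz' .
\]
Again $A<\infty$ by Bernstein's inequality, and $|M_a|\aleq1$. By Lemma~\ref{la:flux},
\[
M_a'(t)=\int_\R\big(J_u(z)\rho_g(z+a)-\rho_u(z)J_g(z+a)\big)\,dz+R_a(t),
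\]
where
\[
\|R_a\|_{L^1(I)}\le2\|uLu\|_{L^1}\|g\|_{L^\infty_tL^2_x}^2+2\|gLg\|_{L^1}\|u\|^2_{L^\infty_tL^2_x}\aleq1.
\]
We integrate in time and take the supremum over $a$. With $b=\alpha|\xi_j|^\beta$ this gives $bA\le\frac12bA+C$, so $A\aleq N^{-\beta}$.

Bernstein's inequality on hyperplanes gives $|u(x)|^2\aleq\lambda^{n-1}\rho_u(x\cdot e_j)$, and \eqref{eq:bil1} follows. Since $k_\mu(x)\le\mu^{n}(1+\mu|x\cdot e_j|)^{-2}$, the left side of \eqref{eq:bil2} is $\aleq\mu^{n-1}A$.

\underline{Assume $N\le\bc\lambda$.} Both left sides are symmetric in $u$ and $v$. The first case bounds them by $N^{n-1}\lambda^{-\beta}$ and $\mu^{n-1}\lambda^{-\beta}$, which is better than claimed.

\underline{Assume $\lambda\aeq N$.} Bernstein's inequality gives $\|v\|_{L^4_{x,t}}\aleq N^{\frac{n-\alpha}4}\|v\|_{S_N}$, and likewise for $u$. This proves \eqref{eq:bil1}. By Young's inequality, the left side of \eqref{eq:bil2} is
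\[
\aleq\min\big\{\|k_\mu\|_{L^{n/2}}N^{2-\alpha},\ |I|\,\|k_\mu\|_{L^\infty}\big\}\aeq\min\{\mu^{n-2}\lambda,|I|\mu^n\lambda^\beta\}N^{-\beta}.\qedhere
\]
\end{proof}

\section{Linear estimates}\label{s:linear}

\begin{lemma}\label{la:linear}
If $u\in Z_N$ has Fourier support in $\{N/4\le|\xi|\le4N\}$, then
\[
[u]_N\aleq\|u(0)\|_{L^2}+\|Lu\|_{Y_N}.
\]
\end{lemma}
\begin{proof}
The translates of $u$ are test functions for $Y_N$. Hence
\[
\sup_h\|u^hLu\|_{L^1}\le[u]_N\|Lu\|_{Y_N},\qquad\|u\|_{L^\infty_tL^2_x}^2\le\|u(0)\|^2_{L^2}+2[u]_N\|Lu\|_{Y_N}.
\]
We estimate $\|u\|_{S_N}$ by duality on $[0,T]=I\cap[0,\infty)$; negative times are treated in the same way. Let $G$ be supported in $0\le t\le T$ with $\|G\|_{S_N'}\le1$. Let $v\in Z_N$ solve
\[
Lv=(P_{\le4N}-P_{\le N/8})G,\qquad v(T)=0.
\]
By \eqref{eq:strichartz} and $\|v^hLv\|_{L^1}\le\|v\|_{S_N}\|Lv\|_{S_N'}$ we have $[v]_N\aleq1$. Integrating by parts,
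\[
\Big|\int_0^T\langle u,G\rangle\,dt\Big|=\Big|\int_0^T\langle u,Lv\rangle\,dt\Big|\le|\langle u(0),v(0)\rangle|+\|v\,Lu\|_{L^1}\aleq\|u(0)\|_{L^2}+\|Lu\|_{Y_N}.
\]
Altogether $[u]_N\aleq\|u(0)\|_{L^2}+\|Lu\|_{Y_N}+([u]_N\|Lu\|_{Y_N})^{1/2}$. The claim follows since $[u]_N<\infty$.
\end{proof}

Summing over $N$ we obtain $X\subset C(I;\HH)$ and
\begin{equation}\label{eq:Xembed}
\|u\|_{L^\infty_t\HH}^2\aleq\sum_NN^{2\sigma}[u_N]_N^2\aleq\|u\|_X^2 .
\end{equation}

\begin{lemma}\label{la:scatter}
If $u\in Z_N(I)$ for every $I$ and $\sup_I\|Lu\|_{Y_N(I)}<\infty$, then $e^{-\i t\Lambda}u(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $\delta>0$, infinitely many compact intervals $I_j$ at mutual distance at least $1$, and unit vectors $\phi_j\in L^2$ with frequencies in $[N/8,8N]$, such that $|\int_{I_j}\langle Lu,e^{\i t\Lambda}\phi_j\rangle dt|\geq\delta$. Take disjointly supported bump functions $0\le\theta_j\le1$ with $\theta_j=1$ on $I_j$ and $\int|\theta_j'|=2$. Set $v=\sum_{j\le J}\theta_j(t)e^{\i t\Lambda}\phi_j$. Then
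\[
\|v\|_{L^\infty_tL^2_x}\le1,\qquad\|v\|_{S_N}\aleq J^{1/4},\qquad\|v^hLv\|_{L^1}\le2J.
\]
Thus $J\delta\le\|v\,Lu\|_{L^1}\aleq J^{1/2}\sup_I\|Lu\|_{Y_N(I)}$, which fails for large $J$.
\end{proof}

\section{Trilinear estimates}\label{s:trilinear}
Write $\TT(f,g,h)=\Ds{-\beta}(f\bar g)\,\Ds\beta h$. This section is devoted to

\begin{theorem}\label{th:trilinear}
Under the assumptions of Theorem~\ref{th:main},
\[
\|\TT(f,g,h)\|_Y\aleq\|f\|_X\|g\|_X\|h\|_X.
\]
\end{theorem}

We start with the estimate at a fixed time,
\begin{equation}\label{eq:fixedtime}
\|\TT(f,g,h)\|_{\HH'}\aleq\|f\|_\HH\|g\|_\HH\|h\|_\HH .
\end{equation}
It follows from the product law $\dot H^a\cdot\dot H^b\subset\dot H^{a+b-n/2}$, valid for $|a|,|b|<\frac n2$ and $a+b>0$, and from its inhomogeneous version \cite[Chapter 2]{BCD}. If $n\geq3$, the two factors of $\TT$ lie in $\dot H^{n/2-1}$ and $\dot H^{\sigma_c-\beta}$. These exponents add up to $n-3s>0$, so the product lies in $\dot H^{\sigma_c-\alpha}\subset\HH'$. If $n=2$, then $\frac7{16}\le\sigma_*<\frac12$ and $f\bar g\in L^1\cap H^{2\sigma_*-1}$. The factors lie in $W^{1,\infty}+H^{2\sigma_*-1+\beta}$ and $H^{\sigma_*-\beta}$. Since $3\sigma_*>1$, the product lies in $H^{-2}=\HH'$.

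Next we decompose the potential. Let $V_{\mu,\lambda_1,\lambda_2}=P_\mu\Ds{-\beta}(f_{\lambda_1}\overline{g_{\lambda_2}})$. It vanishes unless
\begin{equation}\label{eq:triples}
\lambda_1\aeq\lambda_2\qquad\text{or}\qquad\mu\aeq\max\{\lambda_1,\lambda_2\},
\end{equation}
and by Cauchy--Schwarz
\begin{equation}\label{eq:Vpoint}
|V_{\mu,\lambda_1,\lambda_2}|\aleq\mu^{-\beta}(k_\mu*|f_{\lambda_1}|^2)^{\frac12}(k_\mu*|g_{\lambda_2}|^2)^{\frac12}.
\end{equation}
The exponents $\sigma_c$ and $\sigma_*$ come from the following sum.

\begin{lemma}\label{la:sum}
For nonnegative sequences $a,b$, summing over the triples \eqref{eq:triples},
\[
\sum\mu^{-\beta}W(\mu,\lambda_1)^{\frac12}W(\mu,\lambda_2)^{\frac12}(\lambda_1\lambda_2)^{-\sigma}a_{\lambda_1}b_{\lambda_2}\aleq\|a\|_{\ell^2}\|b\|_{\ell^2}.
\]
\end{lemma}
\begin{proof}
Since $2\sigma_c=n-1-\beta$, we have
\begin{equation}\label{eq:Wcrude}
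W(\mu,\lambda)^{1/2}\lambda^{-\sigma}\aleq\lambda^{\beta/2}.
\end{equation}
The terms with $\lambda_1\le\lambda_2\aeq\mu$ thus carry the factor $(\lambda_1/\lambda_2)^{\beta/2}$, and Schur's test applies. The same holds with $\lambda_1,\lambda_2$ exchanged.

For $\lambda_1\aeq\lambda_2$ it suffices, by Cauchy--Schwarz, to show $\sum_\mu\mu^{-\beta}W(\mu,\lambda)\aleq\lambda^{2\sigma}$. The part $\min\{\mu,\lambda\}^{n-1}$ of $W$ contributes $\aleq\lambda^{2\sigma_c}$. If $n\geq3$, the remainder is at most $\sum_{\mu<\lambda}\mu^{n-2-\beta}\lambda\aleq\lambda^{2\sigma_c}$. If $n=2$, we split the sum at $\mu=\lambda^{1-s}$ and find
\[
\sum_\mu\mu^{-\beta}\min\{\lambda,\mu^2\lambda^\beta\}\aleq\lambda^{1-\beta(1-s)}=\lambda^{2\sigma_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trilinear}]
The $L^1_t\HH'$ part of the norm is covered by \eqref{eq:fixedtime}, which also justifies the frequency decompositions. Let $f,g,h$ have norm one. By \eqref{eq:Xembed}, the sequences $a_\lambda=\lambda^\sigma[f_\lambda]_\lambda$, $b_\lambda=\lambda^\sigma[g_\lambda]_\lambda$ and $c_\lambda=\lambda^\sigma[h_\lambda]_\lambda$ are bounded in $\ell^2$. Since $P_N$ is bounded on $Y_N$, we have to sum
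\[
N^\sigma\|V_{\mu,\lambda_1,\lambda_2}\,\Ds\beta h_{\lambda_3}\,v\|_{L^1},\qquad[v]_N\le1,
\]
over the frequencies that can produce the output frequency $N$.

\underline{Assume $\lambda_3\geq N/16$.} Use \eqref{eq:Vpoint} and Cauchy--Schwarz. Apply \eqref{eq:bil2} to the pairs $(f_{\lambda_1},\Ds\beta h_{\lambda_3})$ and $(g_{\lambda_2},v)$. By Lemma~\ref{la:sum} the total is
\[
\aleq\sum_{\lambda_3\geq N/16}(N/\lambda_3)^{\sigma-\beta/2}c_{\lambda_3}.
\]
This is bounded in $\ell^2_N$ because $\sigma>\beta/2$. Indeed, $2\sigma_c-\beta=n+1-4s>0$ if $n\geq3$, and $\sigma_*-\beta/2=(1-s)(\frac32-s)>0$ if $n=2$.

\underline{Assume $\lambda_3<N/16$.} Then $\mu\aeq N$. By symmetry we may assume $\lambda_1\le\lambda_2$, so that $\lambda_2\ageq N$. Apply \eqref{eq:bil2} to the pairs $(f_{\lambda_1},v)$ and $(\Ds\beta h_{\lambda_3},g_{\lambda_2})$. By \eqref{eq:Wcrude} the total is
\[
\aleq\sum\Big(\frac{\lambda_3}N\Big)^{\frac{3\beta}2}\Big(\frac{\lambda_1}{\lambda_2}\Big)^{\frac\beta2}\Big(\frac N{\lambda_2}\Big)^\sigma a_{\lambda_1}b_{\lambda_2}c_{\lambda_3}\aleq\sum_{\lambda_2\ageq N}\Big(\frac N{\lambda_2}\Big)^\sigma b_{\lambda_2},
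\]
which is bounded in $\ell^2_N$ as well.
\end{proof}

\section{Local and global existence}\label{s:existence}
Theorem~\ref{th:trilinear} gains no power of $|I|$. To treat large data we first solve the linear equation with a large potential, using that the potential is real.

\begin{lemma}\label{la:potential}
Let $R\geq1$, $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$, $\|\phi\|_\HH\le R$ and $V=\Ds{-\beta}|\phi|^2$. If $|I|$ is small, depending on $\phi$ and $R$, then
\[
w\mapsto\big(w(0),\ Lw-V\Ds\beta w\big)
\]
is an isomorphism $X\to\HH\times Y$, and its inverse has norm $\aleq R^4$.
\end{lemma}
\begin{proof}
We regard $\phi$ as constant in time. Then $\|\phi\|_X\aleq R$ for small $|I|\le 1$, and the map is bounded by Theorem~\ref{th:trilinear}. Let $F=Lw-V\Ds\beta w$. We will show
\begin{equation}\label{eq:potgoal}
\|w\|_X\aleq R^4\big(\|w(0)\|_\HH+\|F\|_Y\big).
\end{equation}
The proof applies uniformly to $\theta V$, $0\le\theta\le1$. For $\theta=0$ the map is an isomorphism, so the lemma follows by the method of continuity.

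The function $V\geq0$ is bounded and Lipschitz, and $\hat V$ has compact support. Let $L^1_eL^\infty$ denote the norm $\int_\R\sup_{x\cdot e=z}|\cdot|\,dz$. Young's and Bernstein's inequalities give
\[
\|k_\mu*|\phi_\lambda|^2\|_{L^1_eL^\infty}\aleq\min\{\mu,\lambda\}^{n-1}\|\phi_\lambda\|_{L^2}^2.
\]
Hence, by \eqref{eq:Vpoint} and Lemma~\ref{la:sum},
\begin{equation}\label{eq:VL1}
\|V\|_{L^1_eL^\infty}\aleq R^2\qquad\text{for all }e\in\S^{n-1}.
\end{equation}

Let $N\geq N_0$, with $N_0$ large depending on $\phi$. Put $b_N=\sum_{\lambda\aeq N}[w_\lambda]_\lambda$ and $g=\Gamma_jw_N$. Then
\[
Lg=V\Ds\beta g+\Gamma_jF_N+[\Gamma_jP_N,V]\Ds\beta w .
\]
The commutator term has $L^\infty_tL^2_x$ norm at most $C_\phi N^{\beta-1}b_N$, and the same is true without $\Gamma_j$.

Write $\Ds\beta g=K*g$, with $K$ real and even and $\int|K(y)||y|\,dy\aleq N^{\beta-1}$. If $a$ is the indicator function of $\{x\cdot e_j>z\}$, then
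\[
2\Im\int aV\bar g\,\Ds\beta g\,dx=\Im\iint K(x-y)\big((aV)(x)-(aV)(y)\big)\bar g(x)g(y)\,dx\,dy .
\]
The difference in the integrand is at most $C_\phi|x-y|$, unless both $x\cdot e_j$ and $y\cdot e_j$ are within $|x-y|$ of $z$. In that case it is at most $C_\phi$. The $L^1(I)$ norm of the expression is therefore at most
\[
C_\phi N^{\beta-1}\Big(\|g\|^2_{L^\infty_tL^2_x}+\sup_z\int_I\rho_g\,dt\Big)\le C_\phi N^{\beta-1}b_N^2,
\]
by Lemma~\ref{la:smooth}. Now the first inequality of that lemma yields
\[
N^\beta\sup_z\int_I\rho_g\,dt\aleq E_N^2:=\|w_N(0)\|_{L^2}^2+\|F_N\|_{Y_N}b_N+C_\phi N^{\beta-1}b_N^2 .
\]
With \eqref{eq:VL1} and a sum over $j$ we get $\|V^{1/2}\Ds\beta w_N\|_{L^2}\aleq RN^{\beta/2}E_N$. In the same way, $\|V^{1/2}v\|_{L^2}\aleq RN^{-\beta/2}[v]_N$ for $v\in Z_N$. Thus $\|V\Ds\beta w_N\|_{Y_N}\aleq R^2E_N$.

The frequencies $N<N_0$ and the $L^1_t\HH'$ norm are handled by \eqref{eq:fixedtime}. Using \eqref{eq:Xembed} we arrive at
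\[
\|V\Ds\beta w\|_Y\aleq R^2\|w(0)\|_\HH+R^2\|F\|_Y^{\frac12}\|w\|_X^{\frac12}+R^2\big(C_\phi N_0^{\frac{\beta-1}2}+C_{N_0}|I|\big)\|w\|_X .
\]
Choose first $N_0$ large and then $|I|$ small. This gives \eqref{eq:potgoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\underline{Existence in (a).} Given $f\in\HH$, let $R=1+\|f\|_\HH$ and $\delta=cR^{-5}$, with a small constant $c$. Choose $\phi$ as in Lemma~\ref{la:potential} such that the ball $\mathcal U=\{\|u_0-\phi\|_\HH<cR^{-4}\delta\}$ contains $f$. For $u=\phi+w$ the equation reads
\[
Lw-V\Ds\beta w=G(w):=-\Lambda\phi+\TT(\phi,\phi,\phi)+\TT(w,\phi,\phi)+\TT(\phi,w,\phi)+G_2(w),
\]
where $G_2$ collects the terms that contain $w$ at least twice.

The two linear terms have $\HH$ norm at most $C_\phi\|w\|_\HH$. For the high frequencies of $w$ this holds because multiplication by $\phi$ or $\Ds\beta\phi$ moves frequencies by a bounded amount. The low frequency part of $w$ is bounded. So the corresponding potential is bounded and has compact Fourier support, and it multiplies $\Ds\beta\phi\in L^2$.

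Hence $\|G(0)\|_Y\le C_\phi|I|$. By Theorem~\ref{th:trilinear}, $G$ has Lipschitz constant at most $C_\phi|I|+CR\delta$ on $\{\|w\|_X\le\delta\}$. For all sufficiently short $I$, Lemma~\ref{la:potential} and the contraction principle give a unique solution in this ball with $w(0)=u_0-\phi$. It is a Lipschitz function of $u_0\in\mathcal U$.

\underline{Uniqueness.} Let $u\in X(I)$ be any solution with $u_0\in\mathcal U$. By \eqref{eq:restrict} and dominated convergence in $N$, we have $\|L(u-\phi)\|_{Y(J)}\to0$ as $J$ shrinks to $\{0\}$. So $u-\phi$ lies in the above ball on a short interval. The same argument works at any initial time. The set of times at which two solutions agree is thus open and closed.

\underline{Part (b).} If $n\geq3$, Theorem~\ref{th:trilinear} holds uniformly in $I$. For small data the contraction principle gives a solution on every $I$, with $\|u\|_{X(I)}\le2\|u_0\|_\HH$ and $\|u-v\|_{X(I)}\le2\|u_0-v_0\|_\HH$. By uniqueness these are restrictions of one global solution. By \eqref{eq:restrict} and Fatou's lemma,
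\[
\sum_NN^{2\sigma}\sup_I\|Lu_N\|^2_{Y_N(I)}<\infty.
\]
Each $e^{-\i t\Lambda}u_N(t)$ converges by Lemma~\ref{la:scatter}. By Lemma~\ref{la:linear} the tails of the sum over $N$ are small in $\HH$, uniformly in $t$. This proves scattering.
\end{proof}

\section{Failure of uniform continuity}\label{s:ill}
\begin{proof}[Proof of Theorem~\ref{th:ill}]
For large $N$ set
\[
h=N^{-s},\qquad\Theta=N^{\beta-2\sigma}(hN)^{n-\beta}=N^{2(\sigma_*-\sigma)}.
\]
Then $h\to0$ and $\Theta\to\infty$. With $e=(1,0,\dots,0)$ we make the ansatz
\begin{equation}\label{eq:ansatz}
u(x,t)=N^{-\sigma}(hN)^{\frac n2}\exp\big(\i(Nx_1+N^\alpha t)\big)\,U\big(hN(x+\alpha N^\beta te),\Theta t\big).
\end{equation}
Writing $V_U=\Ds{-\beta}|U|^2$, equation \eqref{eq:pde} becomes $\i\partial_\tau U+\Theta^{-1}p(D)U=V_U\,m(D)U$, where
\[
p(\zeta)=h^{-2}\big(|e+h\zeta|^\alpha-1-\alpha h\zeta_1\big),\qquad m(\zeta)=|e+h\zeta|^\beta .
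\]
These symbols are real, $|p(\zeta)|\aleq|\zeta|^2$, $m(0)=1$ and $|m(\zeta)-m(\zeta')|\le h^\beta|\zeta-\zeta'|^\beta$.

Let $0\ne\hat\phi\in C_c^\infty$. We compare $U$ with $U_\phi=\exp(-\i\tau V_\phi)\phi$ on a fixed interval $[0,\tau_0]$. The difference $w=U-U_\phi$ must satisfy $w(0)=0$ and
\begin{equation}\label{eq:diff}
\i\partial_\tau w+\Theta^{-1}pw=V_U\,mw+(V_U-V_\phi)\,mU_\phi+V_\phi(m-1)U_\phi-\Theta^{-1}pU_\phi .
\end{equation}
We estimate $w$ in $H^3$. As $n\le2$, the space $H^2$ is an algebra, and
\[
\|\Ds{-\beta}(f\bar g)\|_{L^\infty}+\|\nabla\Ds{-\beta}(f\bar g)\|_{H^2}\aleq\|f\|_{H^3}\|g\|_{H^3},\qquad\|mw\|_{H^2}\aleq\|w\|_{H^3}.
\]
This controls every term except $\Im\langle V_U\,m\partial^\gamma w,\partial^\gamma w\rangle$ with $|\gamma|=3$. Since $V_U$ and $m$ are real, that term only involves their commutator, and
\[
\|[V_U,m(D)]\|_{L^2\to L^2}\aleq\big\||\zeta|^\beta\hat V_U\big\|_{L^1}\aleq\|U\|_{H^3}^2 .
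\]
Consequently
\[
\frac d{d\tau}\|w\|_{H^3}\le C_{\phi,\tau_0}\big(\|w\|_{H^3}+\|w\|_{H^3}^3+h^\beta+\Theta^{-1}\big).
\]
The same inequality holds, uniformly in $K$, for the ordinary differential equations obtained by projecting the right side of \eqref{eq:diff} to $|\zeta|\le K$. For large $N$, Gronwall's lemma and compactness therefore give a solution $w\in L^\infty H^3\cap\operatorname{Lip}H^1$ on $[0,\tau_0]$. It satisfies $\|w\|_{L^\infty H^3}\to0$ as $N\to\infty$.

Let $\|\phi\|_{L^2}=\delta/4$. Apply this to $\phi$ and to $(1+\frac1j)\phi$, with $\tau_0=j$. By dominated convergence,
\[
\|U_\phi(j)-U_{(1+1/j)\phi}(j)\|_{L^2}\to\|(1-\exp(-2\i V_\phi))\phi\|_{L^2}\qquad\text{as }j\to\infty.
\]
The limit is positive, since $\phi\neq0$ almost everywhere and $V_\phi$ is continuous, positive and vanishes at infinity. Under \eqref{eq:ansatz}, the norm $\|u(t)\|$ dominates the $L^2$ norm of $\hat U(\Theta t)$ on $|\zeta|\le\frac1{2h}$. For our data, $\|u(0)\|\to\|U(0)\|_{L^2}$ as $N\to\infty$. The same holds for differences. It remains to choose $N=N_j$ large enough and $t_j=j/\Theta$.
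\end{proof}

\section{Global existence of $s$-Schr\"odinger maps}\label{s:maps}
We may assume $\sigma_1\geq n+12$. Let $\psi\in Q+C^\infty(I;H^\infty)$ solve \eqref{eq:map} on $I=[0,T]$, and suppose that
\begin{equation}\label{eq:boot}
\sup_I\|\psi(t)\|_{\dot H^{n/2}}\le\varepsilon_1
\end{equation}
for a small $\varepsilon_1=\varepsilon_1(n,s,\sigma_1)$. We will write $\psi_N$ in a frame adapted to $P_{\le N}\psi$, and bound the resulting nonlinearity pointwise by cubic terms.

\subsection{The frame}
For real $r>0$ let $\pp_r=P_{\le r}\psi$. By Bernstein's inequality,
\begin{equation}\label{eq:small}
|\psi_N|+r^{-1}|\nabla\pp_r|+|r\partial_r\pp_r|+r^{\frac n2}\|\psi-\pp_r\|_{L^2_x}\aleq\varepsilon_1 .
\end{equation}
Averaging $|\psi-\pp_r(x)|$ over $B(x,1/r)$ shows $|\pp_r|=1+O(\varepsilon_1)$. Set $\qq_r=\pp_r/|\pp_r|$.

Below, the dot product is complex bilinear. Choose $\ee_0\in\C^3$ such that $(\Re\ee_0,\Im\ee_0,Q)$ is a positive orthonormal basis, and transport it by
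\[
\partial_r\ee_r=-(\ee_r\cdot\partial_r\qq_r)\,\qq_r .
\]
As $r\to0$, the field $\partial_r\qq_r$ and its $(x,t)$-derivatives are $O(r^{n/2-1})$. So $\ee_r$ is well defined and smooth in $(x,t)$. The basis $(\Re\ee_r,\Im\ee_r,\qq_r)$ stays positive and orthonormal. Hence, for $y,y'\in\R^3$,
\begin{equation}\label{eq:algebra}
\ee\cdot(\qq\wedge y)=\i\,\ee\cdot y,\qquad|\ee\cdot(y\wedge y')|\aleq|\qq\cdot y||y'|+|y||\qq\cdot y'| .
\end{equation}
For $\partial\in\{\partial_t,\partial_{x_j}\}$ we have $\partial\ee=-(\ee\cdot\partial\qq)\qq+\frac12(\bar\ee\cdot\partial\ee)\ee$ and
\[
\partial_r(\bar\ee\cdot\partial\ee)=(\bar\ee\cdot\partial_r\qq)(\ee\cdot\partial\qq)-(\ee\cdot\partial_r\qq)(\bar\ee\cdot\partial\qq).
\]
Therefore
\begin{equation}\label{eq:de}
|\partial\ee_N\cdot y|\aleq|\partial\pp_N|\,|\qq_N\cdot y|+|y|\int_0^N|\partial_r\pp_r|\,|\partial\pp_r|\,dr .
\end{equation}
In particular $|\nabla\ee_N|\aleq\varepsilon_1N$. Our unknowns are the functions
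\[
u_N:=\tilde P_N(\ee_N\cdot\psi_N),\qquad\tilde P_N=P_{\le2N}-P_{\le N/4}.
\]
Note that the subscripts of $\pp,\qq,\ee,u$ do not denote projections in this section.

\subsection{Pointwise estimates}
The symbols $A_N$ and $\Omega_N$ stand for any functions of the form
\[
A_N=\sum_{\kappa\ageq N}m_\kappa*|\psi_\kappa|,\qquad\Omega_N=\sum_\kappa\min\Big\{1,\frac\kappa N\Big\}\,m_\kappa*|\psi_\kappa| .
\]
Here the $m_\kappa$ are probability measures on $\R^n$, independent of $t$. They may differ at each occurrence, also between the two factors of a square.

If $E$ is a sum of monomials in these symbols, then $f\pleq E$ means that $|f|\aleq E$ after each monomial is replaced by an average of monomials of the same type. The averages are taken with respect to probability measures independent of $(x,t)$. Our norm estimates will be uniform in the $m_\kappa$, so by Minkowski's inequality they are not affected by averaging.

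Both types are translation invariant. Moreover $A_N\pleq\Omega_N$, and $\Omega_N\pleq\Omega_\nu\pleq\frac N\nu\Omega_N$ for $\nu\le N$. The next lemma shows that normal components gain one factor.

\begin{lemma}
Let $\pp=\pp_{N/16}$, $\qq=\qq_N$, $\lambda\ageq N$ and $\Psi_\lambda\in\{\psi_\lambda,\lambda^{-\alpha}\Lambda\psi_\lambda\}$. For $h\in\R^n$, up to factors $\langle Nh\rangle^{n+2}$,
\begin{align}
\Psi^h_\lambda&\pleq A_\lambda,&\qq\cdot\Psi_\lambda^h&\pleq\Omega_NA_\lambda,\label{eq:pw1}\\
\pp^h-\qq&\pleq\Omega_N,&\qq\cdot(\pp^h-\qq)&\pleq\Omega_N^2,\label{eq:pw2}\\
\Lambda\pp^h&\pleq N^\alpha\Omega_N,&\qq\cdot\Lambda\pp^h&\pleq\sum_{\nu\le N}\nu^\alpha\Omega_\nu^2.\label{eq:pw3}
\end{align}
Moreover, for $\nu/2\le r\le\nu$,
\begin{equation}\label{eq:pw4}
r\partial_r\pp_r\pleq\Omega_\nu,\qquad\nabla\pp_r\pleq\nu\Omega_\nu,\qquad\partial_t\pp_r\pleq\nu^\alpha\Omega_\nu+\nu\sum_{\lambda\geq\nu}\lambda^\beta A_\lambda^2 .
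\end{equation}
\end{lemma}
\begin{proof}
The first bounds in \eqref{eq:pw1} and \eqref{eq:pw3}, and the first two in \eqref{eq:pw4}, follow by writing each multiplier as a convolution on each dyadic piece. For \eqref{eq:pw3} we use $\alpha>1$.

The difference $\psi_\kappa^y-\psi_\kappa$ is the convolution of $\psi_\kappa$ with a kernel of mass $\aleq\min\{1,\kappa|y|\}$. Also $|\psi-\qq|\le2|\psi-\pp_N|\pleq A_N$. Thus
\begin{equation}\label{eq:osc}
\psi^y-\qq\pleq\Omega_\nu\quad\text{if }\nu\le N,\ |y|\le\nu^{-1};\qquad\psi^y-\qq\pleq\langle Ny\rangle\Omega_N\quad\text{for all }y .
\end{equation}
Since both vectors have length one, $\qq\cdot(\psi^y-\qq)=-\frac12|\psi^y-\qq|^2$. Integrating against the kernel of $P_{\le N/16}$ gives \eqref{eq:pw2}.

The kernel $K$ of $\Lambda P_{\le N/16}$ has mean zero, and $|K(y)|\aleq N^{n+\alpha}\langle Ny\rangle^{-n-\alpha}$. So
\[
\qq\cdot\Lambda\pp^h=-\frac12\int K(y-h)\,|\psi^y-\qq|^2\,dy .
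\]
The mass of $|K(\cdot-h)|$ is $\aleq N^\alpha$ on $|y|\le N^{-1}$, and $\aleq\langle Nh\rangle^{n+\alpha}\nu^\alpha$ on $|y|\aeq\nu^{-1}$. With \eqref{eq:osc} this gives \eqref{eq:pw3}.

\underline{Proof of \eqref{eq:pw1}.} Write $\Psi_\lambda=\int K(y)\psi^ydy$, now with a Schwartz kernel $K$ at scale $\lambda^{-1}$. Let $\pp'=\pp_{\lambda/16}$ and $g=\psi-\pp'\pleq A_\lambda$. The kernel annihilates $\pp'$, and also $1-|\pp'|^2=(2\psi-g)\cdot g=(2\pp'+g)\cdot g$. Hence
\begin{equation}\label{eq:constraint}
\begin{split}
2\psi\cdot\Psi_\lambda&=\int K(y)\big(2(\psi-\psi^y)+g^y\big)\cdot g^y\,dy,\\
2\pp'\cdot\Psi_\lambda&=\int K(y)\big(2(\pp'-(\pp')^y)-g^y\big)\cdot g^y\,dy .
\end{split}
\end{equation}
The first identity and \eqref{eq:osc} at frequency $\lambda$ give $\psi\cdot\Psi_\lambda\pleq\Omega_\lambda A_\lambda$. Now write $\qq\cdot\Psi_\lambda^h=(\qq-\psi^h)\cdot\Psi^h_\lambda+(\psi\cdot\Psi_\lambda)^h$ and use \eqref{eq:osc} again.

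\underline{Estimate of $\partial_t\pp_r$.} With $g=\psi-\pp_\nu$ we have
\[
\partial_t\pp_r=P_{\le r}\big(\psi\wedge\Lambda\pp_\nu+\pp_\nu\wedge\Lambda g+g\wedge\Lambda g\big).
\]
The first two terms are $\pleq\nu^\alpha\Omega_\nu$, as only frequencies $\aeq\nu$ of $g$ contribute to the second. By antisymmetry, the third is half the sum over $\lambda\aeq\lambda'$, $\lambda,\lambda'>\nu$, of
\[
P_{\le r}\big(\psi_\lambda\wedge\Lambda\psi_{\lambda'}-\Lambda\psi_\lambda\wedge\psi_{\lambda'}\big)=\int K(y)\,P_{\le r}\big(\Phi_y-(\Phi_y)^y\big)\,dy,\qquad\Phi_y=\psi_\lambda\wedge\psi_{\lambda'}^{-y}.
\]
Here $K$ is an even kernel that represents $\Lambda$ at frequencies $\aeq\lambda$, with $\int|K(y)||y|\,dy\aleq\lambda^\beta$. The operator $\Phi\mapsto P_{\le r}(\Phi-\Phi^y)$ has a kernel of mass $\aleq\nu|y|$. So this term is $\pleq\nu\lambda^\beta A_\lambda^2$.
\end{proof}

\begin{proposition}\label{pr:cubic}
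We have
\begin{equation}\label{eq:cubic}
Lu_N\pleq N^\beta\sum_{\nu\le N}\nu\,\Omega_\nu^2A_N+\sum_{\lambda\geq N}\lambda^\alpha\,\Omega_NA_\lambda^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\ee=\ee_N$, $\qq=\qq_N$ and $\pp=\pp_{N/16}$. Let $K$ be the kernel of $\Lambda(P_{\le4N}-P_{\le N/8})$, and $k$ the kernel of $P_N$. By \eqref{eq:map} and the first identity in \eqref{eq:algebra}, $Lu_N=\tilde P_N(\i R_1+R_2+\i R_3)$, where
\[
R_1=\partial_t\ee\cdot\psi_N,\quad R_2=\int K(h)(\ee^h-\ee)\cdot\psi_N^h\,dh,\quad R_3=\int k(h)\,\ee\cdot\big((\psi^h-\qq)\wedge\Lambda\psi^h\big)\,dh .
\]
Both kernels decay rapidly at scale $N^{-1}$, so powers of $\langle Nh\rangle$ are harmless.

\underline{The term $R_1$.} Apply \eqref{eq:de} and insert the bound \eqref{eq:pw4} for $\partial_t\pp_r$. With its first summand we use $\qq\cdot\psi_N\pleq\Omega_NA_N$ and $r\partial_r\pp_r\pleq\Omega_\nu$. With its second summand we use only $\qq\cdot\psi_N\pleq A_N$ and $|r\partial_r\pp_r|\aleq1$. This gives
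\[
R_1\pleq\sum_{\nu\le N}\Big(\nu^\alpha\Omega_\nu^2+\nu\sum_{\lambda\geq\nu}\lambda^\beta A_\lambda^2\Big)A_N\pleq\sum_{\nu\le N}\nu^\alpha\Omega_\nu^2A_N+\sum_{\lambda>N}\lambda^\alpha A_\lambda^2A_N .
\]
Since $\nu^\alpha\le N^\beta\nu$, this is of the form \eqref{eq:cubic}.

\underline{The term $R_2$.} Write $\ee^h-\ee=\int_0^1(h\cdot\nabla\ee)^{\theta h}d\theta$. Use \eqref{eq:de} at the point $x+\theta h$, together with \eqref{eq:pw1} and \eqref{eq:pw4}. As $\int|K(h)||h|\,dh\aleq N^\beta$, we get $R_2\pleq N^\beta\sum_{\nu\le N}\nu\Omega_\nu^2A_N$.

\underline{The term $R_3$.} Insert $\psi=\pp+\sum_{\lambda>N/16}\psi_\lambda$ in both factors. The vectors $\ee$ and $\qq$ do not depend on $h$. Considering Fourier supports in $h$, only the products
\[
(\pp^h-\qq)\wedge\Lambda\psi_\lambda^h,\quad\psi_\lambda^h\wedge\Lambda\pp^h\quad(\lambda\aeq N),\qquad\psi_\lambda^h\wedge\Lambda\psi_{\lambda'}^h\quad(\lambda\aeq\lambda'\ageq N)
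\]
contribute. By the inequality in \eqref{eq:algebra} and by \eqref{eq:pw1}--\eqref{eq:pw3}, their contributions are $\pleq N^\alpha\Omega_N^2A_N$, $\pleq\sum_{\nu\le N}\nu^\alpha\Omega_\nu^2A_N$ and $\pleq\lambda^\alpha\Omega_NA_\lambda^2$, respectively.
\end{proof}

We also need to recover $\psi$ from the $u_N$.

\begin{lemma}\label{la:recover}
For every function of type $A_N$ there are probability measures $m'_\kappa$ such that
\[
A_N\aleq\sum_\kappa\min\Big\{\Big(\frac\kappa N\Big)^{\frac14},\Big(\frac\kappa N\Big)^{\sigma_1+1}\Big\}\,m'_\kappa*|u_\kappa| .
\]
\end{lemma}
\begin{proof}
We have $|\psi_N|\le|u_N|+|[\tilde P_N,\ee_N\cdot\,]\psi_N|+|\qq_N\cdot\psi_N|$. The commutator is $\pleq\varepsilon_1A_N$, because $|\nabla\ee_N|\aleq\varepsilon_1N$. The last term is $\pleq\varepsilon_1A_N$ as well. This follows from $|\qq_N-\pp_{N/16}|\aleq\varepsilon_1$, \eqref{eq:small} and the second identity in \eqref{eq:constraint}, in which $P_N|g|^2=\sum_{\lambda\aeq\lambda'\ageq N}P_N(\psi_\lambda\cdot\psi_{\lambda'})$. So there are probability measures $m_{N,\kappa}$ with
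\[
|\psi_N|\le|u_N|+\sum_\kappa B(N,\kappa)\,m_{N,\kappa}*|\psi_\kappa|,\qquad B(N,\kappa)=C\varepsilon_1\mathbf 1_{\{\kappa\geq N/C\}} .
\]
Let $\gamma\in\{\frac14,\sigma_1+1\}$. For small $\varepsilon_1$ we have $\sum_\kappa B(N,\kappa)\kappa^{-\gamma}\le\frac12N^{-\gamma}$. The powers of the matrix $B$ thus satisfy $\sum_\kappa B^j(N,\kappa)\kappa^{-\gamma}\le2^{-j}N^{-\gamma}$.

Now iterate the pointwise inequality. The remainder tends to zero, since $\sup_\kappa\kappa^{1/4}\|\psi_\kappa\|_{L^\infty}<\infty$. This proves the claim for $|\psi_N|$. A geometric sum gives it for $A_N$.
\end{proof}

\subsection{The a priori estimate}
\begin{proof}[Proof of Theorem~\ref{th:map}]
For $\sigma\in[\frac n2,\sigma_1]$ define the frequency envelope
\[
d_N=\sum_\kappa\min\Big\{\frac\kappa N,\frac N\kappa\Big\}^{\frac14}\kappa^\sigma[u_\kappa]_\kappa ,
\]
and let $c_N$ be the envelope with $\sigma=\frac n2$. Lemma~\ref{la:recover} gives
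\begin{equation}\label{eq:psid}
N^\sigma\|\psi_N\|_{L^\infty_tL^2_x}\aleq d_N .
\end{equation}
Let $[v]_N\le1$. We expand each factor by Lemma~\ref{la:recover} and apply \eqref{eq:bil1}, which holds for either ordering of the frequencies. Since $\sum_\kappa\min\{1,\kappa/\nu\}\kappa^{-1/2}c_\kappa\aleq\nu^{-1/2}c_\nu$, we obtain
\begin{gather*}
\|\Omega_\nu v\|_{L^2}\aleq\nu^{-\frac12}c_\nu N^{-\frac\beta2},\qquad\|\Omega_\nu A_\lambda\|_{L^2}\aleq\nu^{-\frac12}c_\nu\,\lambda^{-\frac\beta2-\sigma}d_\lambda,\\
\|vA_\lambda\|_{L^2}\aleq N^{\frac{n-1}2}\lambda^{-\frac\beta2-\frac n2}c_\lambda .
\end{gather*}
In \eqref{eq:cubic} we group the factors as $(\Omega_\nu v)(\Omega_\nu A_N)$ and $(\Omega_NA_\lambda)(vA_\lambda)$. Then
\[
N^\sigma\|Lu_N\|_{Y_N}\aleq\sum_{\nu\le N}c_\nu^2\,d_N+\sum_{\lambda\geq N}\Big(\frac N\lambda\Big)^{\sigma+\frac n2-1}c_Nc_\lambda d_\lambda\aleq\|c\|_{\ell^2}^2d_N .
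\]
Also $\|u_N(0)\|_{L^2}\aleq\|P_N\psi_0\|_{L^2}$. So Lemma~\ref{la:linear} yields
\begin{equation}\label{eq:apriori}
\|d\|_{\ell^q}\aleq\|\psi_0\|_{\dot B^\sigma_{2,q}}+\|c\|^2_{\ell^2}\|d\|_{\ell^q},\qquad q\in\{1,2\}.
\end{equation}

\underline{Assume first $\psi_0-Q\in H^\infty$.} Let $\psi$ be the maximal solution given by Lemma~\ref{la:local}. As long as \eqref{eq:boot} holds, $\|\partial_t\ee_N\|_{L^\infty}$ is bounded by a power of $\langle N\rangle$, by \eqref{eq:de}. Hence $u_N$ and $Lu_N$ are $O(\langle N\rangle^{-m})$ in $L^\infty_tL^2_x$ for every $m$, with constants depending on $\psi$. It follows that the norms in \eqref{eq:apriori} are finite and continuous in $T$, and that $\lim_{T\to0}\|c\|_{\ell^2}\aleq\varepsilon$.

By \eqref{eq:apriori} and \eqref{eq:psid},
\[
\|c\|_{\ell^2}\aleq\varepsilon+\|c\|_{\ell^2}^3,\qquad\sup_I\|\psi\|_{\dot H^{n/2}}\aleq\|c\|_{\ell^2}.
\]
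If $\varepsilon$ is small enough, a continuity argument gives \eqref{eq:boot} and $\|c\|_{\ell^2}\aleq\varepsilon$ up to the maximal time. Then \eqref{eq:apriori} and \eqref{eq:psid} give \eqref{eq:mapest} there. Moreover, by the symmetry of $\Lambda$,
\[
\frac d{dt}\|\psi-Q\|_{L^2}^2=2\int(\psi-Q)\cdot\big(Q\wedge\Lambda(\psi-Q)\big)\,dx=0 .
\]
So $\psi-Q$ stays bounded in $H^{n+12}$, and by Lemma~\ref{la:local} it exists for all $t\geq0$. For negative times consider the solution $-\psi(-t)$.

\underline{For general data}, form $\qq_r$ from $\psi_0$. Then $\qq_r-Q\in H^\infty$, and $\qq_r-\psi_0\to0$ in $L^2$ as $r\to\infty$. Recall the composition estimate
\[
\|\Phi(f)\|_{\dot B^\sigma_{2,q}}\le C(\Phi,\|f\|_{L^\infty})\|f\|_{\dot B^\sigma_{2,q}}
\]
for $\sigma>0$, $f\in H^\infty$ and smooth $\Phi$ with $\Phi(0)=0$. It follows from its inhomogeneous version \cite[Chapter 5]{RS} by dilation. It shows that $\|\qq_r\|_{\dot B^\sigma_{2,q}}\aleq\|\psi_0\|_{\dot B^\sigma_{2,q}}$.

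After decreasing $\varepsilon$, the solutions $\psi^{(r)}$ with data $\qq_r$ are therefore global and obey \eqref{eq:mapest} uniformly. In particular $\psi^{(r)}-Q$ is bounded in $L^\infty_tH^1$. Hence $\Lambda\psi^{(r)}$ is bounded in $L^\infty_tH^{-\beta}$, and $\partial_t\psi^{(r)}$ is bounded in $L^\infty_tH^{-m}$ for large $m$. A subsequence converges in $H^\beta_{\rm loc}$, locally uniformly in time. This suffices to pass to the limit in \eqref{eq:map}, and \eqref{eq:mapest} is preserved.
\end{proof}

\appendix
\section{Energy estimates for smooth maps}\label{s:energy}
For completeness we prove the short-time result used above; compare \cite{SSB} for $s=1$, and \cite{DS}.

\begin{lemma}\label{la:local}
Let $\psi_0:\R^n\to\S^2$ with $\psi_0-Q\in H^\infty$. Then \eqref{eq:map} has a unique solution in $Q+C^\infty([-T,T];H^\infty)$ with $\psi(0)=\psi_0$, where $T>0$ depends only on an upper bound for $\|\psi_0-Q\|_{H^{n+12}}$.
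\end{lemma}
\begin{proof}
For $K\in[1,\infty]$ let $M$ have the symbol $m=(1+|\xi|^\alpha\langle\xi/K\rangle^{-\alpha})^{1/2}$. Consider $\partial_t\psi=\psi\wedge M^2\psi$. For $K=\infty$ this is \eqref{eq:map}. For $K<\infty$ it is an ordinary differential equation in $Q+H^k$, $k>\frac n2$, which preserves $|\psi|=1$.

In this proof $\|\cdot\|$ is the $L^2$ norm. We have $m\geq1$ and $|\nabla m|\aleq1$, uniformly in $K$. Therefore $m\aleq\langle\xi\rangle$ and
\begin{equation}\label{eq:mult}
\|M(af)\|+\|[M^2,a]f\|\aleq\|\langle\xi\rangle^2\hat a\|_{L^1}\|Mf\| ,
\end{equation}
where $\hat a$ may be a measure. Let $k\geq n+11$ and $E_k^2=\|\psi-Q\|^2+\sum_{|\gamma|=k}\|M\partial^\gamma\psi\|^2$. We claim that
\begin{equation}\label{eq:energy}
\Big|\frac d{dt}E_k^2\Big|\le C\big(k,\|\psi-Q\|_{H^{k-1}}\big)E_k^2 .
\end{equation}
In its proof, constants may depend on $k$ and $\|\psi-Q\|_{H^{k-1}}$. Derivatives of $\psi$ and $M^2\psi$ of order at most $k/2$, and their products, may then be used as $a$ in \eqref{eq:mult}.

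The $L^2$ part of $E_k$ is conserved. For the rest we have to bound
\[
\int\det\big(M^2\partial^\gamma\psi,\ \partial^{\gamma'}\psi,\ M^2\partial^{\gamma-\gamma'}\psi\big)\,dx,\qquad\gamma'\le\gamma .
\]
This vanishes if $\gamma'=0$. If $|\gamma'|\geq2$, move one $M$ from the first entry to the product of the other two. Then apply \eqref{eq:mult}, with $a$ the factor that has fewer derivatives.

If $\partial^{\gamma'}=\partial_i$, put $z=M^2\partial^{\gamma-\gamma'}\psi$, so that $\|z\|\aleq E_k$. For any $|\tilde\gamma|=k$, differentiating $|\psi|^2=1$ expresses $\psi\cdot\partial^{\tilde\gamma}\psi$ through products of derivatives of order at most $k-1$. Hence, by \eqref{eq:mult},
\[
\|\psi\cdot M^2\partial^{\tilde\gamma}\psi\|\le\|M^2(\psi\cdot\partial^{\tilde\gamma}\psi)\|+\|[M^2,\psi\cdot\,]\partial^{\tilde\gamma}\psi\|\aleq E_k .
\]
Thus $\|\psi\cdot\partial_iz\|+\|\psi\cdot z\|_{H^1}\aleq E_k$. Since $|\psi|=1$ and $\psi\cdot\partial_i\psi=0$, Cramer's rule gives
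\[
\det(\partial_iz,\partial_i\psi,z)=(\psi\cdot\partial_iz)\det(\psi,\partial_i\psi,z)+(\psi\cdot z)\det(\partial_iz,\partial_i\psi,\psi).
\]
The integral of the first term is $\aleq E_k^2$. In the second we write $\partial_iz=M^2\partial^\gamma\psi$ and get the bound $E_k\|M(\psi\cdot z)\|\aleq E_k^2$. This proves \eqref{eq:energy}.

Note that $\|\psi-Q\|_{H^k}\aleq E_k\aleq\|\psi-Q\|_{H^{k+1}}$. The case $k=n+11$ gives a time $T$ independent of $K$. Induction on $k$ bounds all Sobolev norms on $[-T,T]$. Letting $K\to\infty$ along a subsequence, we obtain a smooth solution of \eqref{eq:map}.

Finally, let $K=\infty$ and let $w=\psi-\varphi$ be the difference of two smooth solutions. Then $\partial_tw=\psi\wedge M^2w+w\wedge M^2\varphi$. By \eqref{eq:mult},
\[
\Big|\frac d{dt}\|Mw\|^2\Big|=2\big|\langle w\wedge M^2\varphi,M^2w\rangle\big|\le C_\varphi\|Mw\|^2,
\]
and uniqueness follows.
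\end{proof}

\end{document}
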